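# Deterministic hadron formation in three-meson collisions in long-range interacting quantum spin chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the long-range Ising chain, a collision of two mesons produces a tetraquark only as a rare, metastable state. Known ways to strengthen the signal use a quench of the field or engineered couplings. We show that neither is needed when a third meson takes part. For an open set of incoming positions and momenta, three free mesons turn into a bound tetraquark and a free meson with a probability that tends to one as the transverse field $h$ tends to zero. The result is proved for the full, time-independent spin Hamiltonian, without projecting on a fixed number of domain walls. It holds for all but countably many interaction exponents $\alpha>1$, and for every $\alpha\ge2.6$. For generic $\alpha>2$, and for the dipolar and van der Waals values $\alpha=3,6$, the tetraquark survives longer than any power of $1/h$.

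## I. Introduction

How confined constituents assemble into larger hadrons during a collision is a central real-time question in the physics of the strong force. Ising chains offer a simple version of it, in which domain walls play the role of quarks and their bound pairs are mesons [1]. Power-law couplings bind the walls even without a longitudinal field [2], as has been observed with trapped ions [3]. They also make mesons attract each other, so the spectrum contains four-wall bound states, or tetraquarks.

Vovrosh, Mukherjee, Bastianello and Knolle [4] asked whether a collision can create these states. In simulations of the four-wall subspace, they found that two mesons leave behind a metastable tetraquark of weight about $10^{-3}$. They pointed out that true bound states are out of reach of such a collision, being orthogonal to the incoming state. They obtained clearer signals by quenching the field at the moment of impact, or by modifying the couplings to create a metastable well. Ref. [5] designs such couplings for Rydberg-dressed atoms.

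Related work has studied meson collisions in the nearest-neighbour chain [6,7], including the break-up of an exotic bound state by a meson [7]. Bennewitz *et al.* [8] found production of free domain walls for exponentially decaying couplings, but elastic scattering for the power-law couplings that they simulated. Two-meson bound states have been populated from localized initial states in a $\mathbb Z_2$ gauge theory [9], and magnon binding has been described by a second-order effective theory in two dimensions [10]. To our knowledge, no collision of free mesons has been shown to create a stable tetraquark efficiently in the unmodified chain.

In this work we construct such a collision and prove that its yield tends to one at weak field. The mechanism is three-body recombination, familiar from atomic gases [11]: a third particle removes the excess energy. Two features make it deterministic here. First, at weak field the collision extends over about $h^{-2/\alpha}$ sites and becomes classical. Second, on a lattice one meson can reverse the momentum of another while reversing its own. The proofs adapt local Schrieffer–Wolff transformations with a resonance cutoff [12], Egorov's argument for the classical limit [13], and propagation observables [14].

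Section II gives the effective meson Hamiltonian. Section III constructs the collision and states the main theorem. Section IV proves that the tetraquark stays bound, and Sec. V discusses experimental requirements. The Supplementary Material (SM) proves the two statements of Sec. II.

## II. Mesons in the weak-field Ising chain

We consider a ring of $L$ spins with

$$
H=H_0-h\sum_j\sigma^x_j,\qquad H_0=\sum_{i<j}\frac{1-\sigma^z_i\sigma^z_j}{|i-j|^\alpha},\qquad \alpha>1, \tag{1}
$$

where $|i-j|$ is the distance along the ring. Throughout, $h$ is small, $L$ is large, and the positive constants $C,c$ do not depend on $h$, $L$ or time.

A set $Y$ of down spins has energy

$$
E(Y)=m|Y|-4\sum_{\{i,j\}\subset Y}|i-j|^{-\alpha}, \tag{2}
$$

with $m\to4\zeta(\alpha)$ as $L\to\infty$. An $n$-meson is a domain of $n$ down spins. Its energy $V(n)$ has increments $\Delta_n=V(n+1)-V(n)=4\sum_{r>n}r^{-\alpha}$.

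For $n\ge2$, the meson moves one site by first growing and then shrinking, or in the opposite order. The two paths add up to a hopping amplitude $-h^2\kappa_n$, where

$$
\kappa_n=\frac1{\Delta_n}-\frac1{\Delta_{n-1}}>0. \tag{3}
$$

We use the same symbols for the finite-ring values, which converge to these.

We collide three mesons of lengths $(n_1,n_2,n_3)=(a,a,b)$, where $\{a,b\}=\{2,3\}$ and $\kappa_a<\kappa_b$. The intermediate speed

$$
u=\kappa_a+\kappa_b
$$

lies strictly between the maximal speeds $2\kappa_a$ and $2\kappa_b$ of the two species, in units of $h^2$.

Accidental degeneracies must be excluded. Place the three mesons on separate infinite chains, supply any number of further empty chains, and add the energies. We call $\alpha$ *nonresonant up to order $M$* if every state that has the original energy and is reached by at most $M$ spin flips again consists of mesons $a,a,b$ on separate chains.

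**Proposition 1.**

1. All $\alpha>1$ outside a countable set have $\kappa_2\ne\kappa_3$ and are nonresonant to all orders.
2. Every $\alpha\ge2.6$ has $\kappa_2<\kappa_3$ and is nonresonant up to order 3.
3. The value $\alpha=3$ and the even integers $\alpha\ge4$ are nonresonant to all orders.

A three-meson configuration is labelled by its left endpoints $x=(x_1,x_2,x_3)$, and wavefunctions are symmetric in $x_1,x_2$. We use the following notation:

- $W(x)<0$ is the interaction energy between the mesons.
- $r(x)$ is the smallest of the three mutual distances.
- $d(x)$ is the distance from meson 3 to the nearer of the other two.
- $|y-x|$ is the largest displacement of a meson, minimized over the exchange $1\leftrightarrow2$.

For a small constant $\eta$, fixed in the SM, let $\mathcal C$ be the set of configurations with $|W|<\eta$. Let $\mathcal C_{12}$ be the analogous set for two $a$-mesons alone. The symbols $\mathbf 1_{r\ge\rho}$ and $\mathbf 1_{d\ge\rho}$ denote projectors onto the corresponding parts of $\mathcal C$.

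Fix $\beta\in(1,2]$, with $\beta<\alpha-1$ if $\alpha>2$ and $\beta\le\alpha$ otherwise. Define

$$
\|K\|_\beta=\sup_x\sum_y|K(y,x)|\,(1+|y-x|)^\beta,\qquad K_0=-2\sum_{i=1}^3\kappa_{n_i}\cos p_i .
$$

We repeatedly use the Schur test: the norm of a matrix is at most the geometric mean of its largest absolute row sum and its largest absolute column sum. In particular, for Hermitian $K$ and a function $G(x)$ with Lipschitz constant $\mathrm{Lip}(G)$, one has $\|[K,G]\|\le\mathrm{Lip}(G)\|K\|_\beta$.

**Lemma 2 (effective Hamiltonian).** Let $\alpha$ be nonresonant up to order $M\ge3$. There are an anti-Hermitian operator $A$ on the spin chain and a translation-invariant Hamiltonian

$$
H_{\rm eff}=h^{-2}W+K\quad\text{on }\ell^2(\mathcal C),\qquad \|K\|_\beta\le C,
$$

with the following properties for all sufficiently large $\rho$.

**(a)** For normalized $\psi\in\ell^2(\mathcal C)$, up to an overall phase,

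$$
\big\|e^{A}e^{-iHt}e^{-A}\psi-e^{-ih^2tH_{\rm eff}}\psi\big\|\le Ct\,\big(Lh^{M+1}+h^4\mathbf 1_{\alpha\le2}\big). \tag{4}
$$

Moreover, $\|(e^{\pm A}-1)\psi\|\le C(h\sqrt L+h^2L)$, and conjugation by $e^A$ changes each single-spin operator by $O(h)$.

**(b)** Distant mesons hop freely: $\|(K-K_0)\mathbf 1_{r\ge\rho}\|\le C(\rho^{-\alpha}+h^2)$.

**(c)** A distant third meson decouples. The sets $\mathcal C$ and $\mathcal C_{12}\times\mathbb Z_L$ agree where $d\ge\rho$, and

$$
\|(K-K_{12}-K_3)\mathbf 1_{d\ge\rho}\|\le C\rho^{-\beta}.
$$

Here $K_{12}$ acts on the pair and $K_3=e(p_3)$ acts on meson 3. Both are Hermitian and, with $x_{\max}=\max(|x_1|,|x_2|)$,

$$
\|K_{12}\|_\beta\le C,\qquad \|[K_{12},x_{\max}]\|\le u,\qquad \|K_3+2\kappa_b\cos p_3\|_\beta\le Ch^2 .
$$

## III. Inelastic collision of three mesons

The attraction between mesons becomes comparable to their bandwidth at a distance of order $h^{-2/\alpha}$. We therefore set

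$$
\varepsilon=h^{2/\alpha},\qquad X_i=\varepsilon x_i,\qquad \tau=h^2t,\qquad s=\varepsilon\tau .
$$

In the variables $X$ and $s$, the parameter $\varepsilon$ acts as Planck's constant. The corresponding classical Hamiltonian is

$$
\mathcal H=-2\sum_i\kappa_{n_i}\cos p_i-\sum_{i<j}\frac{4n_in_j}{r_{ij}^{\alpha}},\qquad r_{ij}=X_j-X_i>0. \tag{5}
$$

The kinetic energy and the velocities $v_i=2\kappa_{n_i}\sin p_i$ are bounded. Hence the particles never touch, and the flow exists for all times.

### A. The capturing orbit

Fix $k\in(0,\pi/2)$ with $2\kappa_b\sin k>u$. First consider mesons 2 and 3 alone, with total momentum $p_2+p_3=\pi$. Then $\dot r_{23}=2(\kappa_b-\kappa_a)\sin p_2$ and $\dot p_2>0$. At energy $2(\kappa_b-\kappa_a)\cos k$, the orbit is

$$
\frac{4ab}{r_{23}^\alpha}=2(\kappa_b-\kappa_a)(\cos p_2-\cos k), \tag{6}
$$

and $p_2$ runs from $-k$ to $k$. Both mesons arrive moving left and leave moving right. A similar joint acceleration of particles with opposite effective masses is known in optics as diametric drive [15].

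Now let meson 1 approach from far to the left with momentum $k$. The momenta change as

$$
(k,\,-k,\,\pi+k)\ \longrightarrow\ (k,\,k,\,\pi-k). \tag{7}
$$

Mesons 1 and 2 are left at relative rest, so even a weak attraction binds them. Meson 3 outruns both.

To make this precise, consider an orbit of (5) with energy $\mathcal E$ and total momentum $P$. We call it *capturing* if it has two properties.

**(in)** As $s\to-\infty$, the velocities converge to limits with $v_1>v_2>v_3$. Thus three free mesons come in.

**(out)** As $s\to+\infty$, $p_3$ converges to a limit $p_\infty$ with $v:=2\kappa_b\sin p_\infty>u$, and

$$
B:=-4\kappa_a\Big|\cos\frac{P-p_\infty}2\Big|-\big(\mathcal E+2\kappa_b\cos p_\infty\big)>0. \tag{8}
$$

The first term in (8) is the bottom of the two-meson continuum at the final momentum of the pair. The bracket is the final energy of the pair. So $h^2B$ is the binding energy, and $r_{12}$ stays bounded because $4a^2r_{12}^{-\alpha}\ge B/2$ at late times.

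**Lemma 3.** The capturing orbits contain a nonempty open subset of phase space.

*Proof.* We use one estimate repeatedly. If a distance $r_{ij}$ changes monotonically at a rate at least $c$ and stays above $\rho$, then the total impulse exchanged by $i$ and $j$ is at most $C\rho^{-\alpha}$.

At $s=0$, prescribe $r_{12}=D$, $r_{23}=\lambda D$ and $p=(k,k,\pi-k)$, with $\lambda\ge1$ and $D$ large.

*Forward in time.* While $v_3>u$, the distances $r_{13}$ and $r_{23}$ grow at a rate at least $\kappa_b-\kappa_a$. The impulses involving meson 3 are then at most $C(\lambda D)^{-\alpha}$. Hence $p_3$ stays close to $\pi-k$ forever and converges, with $v>u$.

The quantity

$$
B_{12}=4a^2r_{12}^{-\alpha}+2\kappa_a(\cos p_1+\cos p_2)-4\kappa_a\Big|\cos\frac{p_1+p_2}2\Big|
$$

is conserved by the pair's own dynamics and is Lipschitz in the momenta. It starts at $4a^2D^{-\alpha}$, changes by at most $C(\lambda D)^{-\alpha}$, and tends to $B$. Fix $\lambda$, independently of $D$, so that $B\ge2a^2D^{-\alpha}$. This proves (out).

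*Backward in time.* Choose $\delta_0$ small, then $\rho$ large, and finally $D$ large. Follow the orbit backward as long as $r_{23}\ge\rho$, $r_{12}\ge D/2$, and all momenta are within $\delta_0$ of their values at $s=0$.

During this stage $r_{23}$ and $r_{13}$ shrink at a rate at least $c$, so it lasts at most $\lambda D/c$. The distance $r_{12}$ changes by at most $C\delta_0\lambda D<D/4$. The momenta change by at most $C\rho^{-\alpha}+O(D^{-\alpha})<\delta_0/2$. The stage therefore ends with $r_{23}=\rho$.

So far meson 1 has exchanged an impulse of only $O(D^{-\alpha})$. As $D\to\infty$, the energy and total momentum of the pair $(2,3)$ therefore converge to those of the orbit (6). Its state converges to the point of that orbit with $r_{23}=\rho$ and $p_2>0$.

The orbit (6) reaches the mirror point, with $p_2$ reversed, in a finite time independent of $D$. By continuous dependence, the true orbit then has momenta within $\delta_0$ of $(k,-k,\pi+k)$ and all distances above $\rho/2$. Its velocities are close to $2\sin k\,(\kappa_a,-\kappa_a,-\kappa_b)$, which are strictly ordered.

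Further back, all distances grow linearly as long as the velocities stay near these values. The remaining impulses are then at most $C\rho^{-\alpha}$, so they do stay near these values, and they converge. This proves (in).

Both conclusions were derived from strict inequalities at finite times. They therefore hold for all nearby orbits. ∎

### B. Formation of the tetraquark

Let $z=(X,p)$ be any point on a capturing orbit, arbitrarily far back on its incoming part, and measure time from this point. We start from three independent wavepackets,

$$
\psi_0(x)\propto\prod_{i=1}^3\varphi\big(\sqrt\varepsilon\,(x_i-X_i/\varepsilon)\big)\,e^{ip_ix_i}, \tag{9}
$$

where $\varphi\ne0$ is any smooth function of compact support.

**Theorem.** Let $\alpha>1$ have $\kappa_2\neq\kappa_3$ and be nonresonant up to order $M\ge3$. Let $L$ and $t_{\max}$ depend on $h$ in such a way that, as $h\to0$,

$$
\varepsilon L\to\infty,\qquad h^2t_{\max}\le\frac L{8\kappa_b},\qquad Lh^{M+1}t_{\max}\to0. \tag{10}
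$$

If $\alpha\le2$, assume also that $h^4t_{\max}\to0$.

Then there are constants $R,\delta,s_*>0$, depending only on $\alpha$ and $z$, with the following property. Let $\Pi_t$ project onto configurations consisting of two $a$-mesons at most $R/\varepsilon$ sites apart and one $b$-meson at least $\delta h^2t$ sites from both. As $h\to0$,

$$
\big\|\Pi_t\,e^{A}e^{-iHt}e^{-A}\psi_0\big\|^2\longrightarrow1
\quad\text{uniformly for }\ s_*h^{-2-2/\alpha}\le t\le t_{\max}. \tag{11}
$$

If $h^2L\to0$, the dressing factors $e^{\pm A}$ can be omitted.

The second condition in (10) prevents meson 3 from returning around the ring. To read off lifetimes, take $t_{\max}=h^{-\nu}$ with $\nu>2+2/\alpha$, and $L$ of order $h^{2-\nu}$. The third condition then reads $M>2\nu-3$, and Proposition 1 gives the following cases.

| Exponent | Allowed $\nu$ | Dressing |
|---|---|---|
| $\alpha>2$ outside a countable set, and $\alpha=3,4,6,8,\dots$ | arbitrarily large | not needed for $\nu<4$ |
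| every $\alpha\ge2.6$ | $\nu<3$ | not needed |
| $1<\alpha\le2$ outside a countable set | $\nu<4$ | not needed |

In each case the tetraquark outlives the collision by a diverging factor. The second row includes the value $\alpha=2.6$ used in Ref. [4].

We write $\psi_\tau=e^{-i\tau H_{\rm eff}}\psi_0$. By Lemma 2(a), it suffices to prove $\|\Pi_t\psi_\tau\|\to1$ uniformly for $s_*/\varepsilon\le\tau\le L/(8\kappa_b)$. We first treat bounded $s$.

Let $f(X,p)=\sum_{n\in\mathbb Z^3}f_n(X)e^{in\cdot p}$ be smooth, with compact support in $X_1<X_2<X_3$. Quantize it as

$$
\hat f=\sum_{|n|\le\varepsilon^{-1/2}}f_n(\varepsilon x)\,e^{in\cdot p},\qquad (e^{in\cdot p}\psi)(x)=\psi(x+n).
$$

Since $\varepsilon L\to\infty$, this operator acts on a short arc of the ring, where the ordering of the mesons is unambiguous.

**Lemma 4.** If $z(s)$ is the classical orbit, then $\langle\psi_{s/\varepsilon}|\hat f|\psi_{s/\varepsilon}\rangle\to f(z(s))$ uniformly on bounded intervals of $s$.

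*Proof.* The operator $\hat f$ connects only configurations with $r\ge c/\varepsilon$. On these, $h^{-2}W(X/\varepsilon)$ converges with all derivatives to the potential in (5), because $h^2=\varepsilon^\alpha$. Lemma 2(b) gives

$$
\varepsilon^{-1}\|[K-K_0,\hat f]\|\le C\varepsilon^{\alpha-1}\to0 .
$$

For the other commutators, Taylor expand the identity

$$
[e^{in\cdot p},G(\varepsilon x)]=\big(G(\varepsilon x+\varepsilon n)-G(\varepsilon x)\big)e^{in\cdot p}.
$$

The rapid decay of $f_n$ in $n$ controls the remainders. We obtain

$$
\frac i\varepsilon[H_{\rm eff},\hat f]=\widehat{\{f,\mathcal H\}}+o(1)
$$

in norm, where $\{f,\mathcal H\}$ is the derivative of $f$ along the flow.

Let $f^{(s)}$ be $f$ composed with the flow over time $s$. For bounded $s$, these functions have bounded derivatives and a common compact support. The expectation of $\widehat{f^{(s-s')}}$ in $\psi_{s'/\varepsilon}$ therefore has $s'$-derivative $o(1)$, uniformly. At $s'=0$ it tends to $f^{(s)}(z)=f(z(s))$, because (9) has widths $O(\sqrt\varepsilon)$ in both $X$ and $p$. ∎

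## IV. Stability of the tetraquark

At long times the wavepackets spread and Lemma 4 no longer applies. We instead show that meson 3 escapes with a nearly fixed momentum. The conservation laws then leave the pair too little energy to separate. All estimates in this section are uniform for $\tau\le L/(8\kappa_b)$.

### A. Escape of the third meson

Set $\delta=(v-u)/4$. By (8), we can choose an arc $I$ around $p_\infty$ and a number $\delta'>0$ such that $|2\kappa_b\sin p-v|<\delta/2$ on $I$, and

$$
K_0(p)-\mathcal E\ge B/2\quad\text{on}\quad S=\{p_3\in I,\ |p_1+p_2+p_3-P|\le\delta'\}. \tag{12}
$$

Momenta are taken modulo $2\pi$. By Lemma 2(c), $|e'(p)-v|\le\delta$ on $I$ for small $h$.

Choose three smooth cutoffs with values in $[0,1]$:

- $F_0$ is nonincreasing, equals 1 on $[0,u]$, and vanishes beyond $u+\delta$.
- $F$ equals 1 on $[v-\delta,v+\delta]$, vanishes outside $(v-2\delta,v+2\delta)$, and is monotone on each shoulder.
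- $g$ is supported in $I$ and equals 1 near $p_\infty$.

With $\xi=x_3/\tau$, define

$$
\Phi_\tau=F_0(x_{\max}/\tau)\otimes F(\xi)\,g(p_3)^2F(\xi). \tag{13}
$$

Then $0\le\Phi_\tau\le1$, and $\Phi_\tau$ connects only configurations with $d\ge\delta\tau$.

**Lemma 5.** For every sufficiently large $s_0$ and all $\tau\ge s_0/\varepsilon$,

$$
\theta(\tau):=\langle\psi_\tau|1-\Phi_\tau|\psi_\tau\rangle\le Cs_0^{-\alpha}+o(1),
$$

where $C$ is independent of $s_0$, and $o(1)$ refers to $h\to0$ at fixed $s_0$.

*Proof.* We bound $\partial_\tau\Phi_\tau+i[H_{\rm eff},\Phi_\tau]$ from below.

*Interaction terms.* The operator $\Phi_\tau$ moves only meson 3, and its kernel decays rapidly. On its support, each step of meson 3 changes $W$ by $O(\tau^{-\alpha-1})$. Hence $\|[h^{-2}W,\Phi_\tau]\|\le Ch^{-2}\tau^{-\alpha-1}$. By Lemma 2(c), replacing $K$ by $K_{12}+K_3$ costs $O(\tau^{-\beta})$. The two positive factors in (13) can then be treated separately.

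*The pair.* Write $F_0'=-w^2$. The trapezoid rule and $(w(y)-w(y'))^2\le|w(y)^2-w(y')^2|$ give

$$
F_0(y)-F_0(y')=-w(y)w(y')(y-y')+O(|y-y'|^\beta).
$$

With $w$ evaluated at $x_{\max}/\tau$, the Schur test yields

$$
\partial_\tau F_0+i[K_{12},F_0]=\frac1\tau\,w\Big(\frac{x_{\max}}\tau-i[K_{12},x_{\max}]\Big)w+O(\tau^{-\beta}).
$$

The first term is nonnegative, because $x_{\max}/\tau\ge u$ on the support of $w$.

*The third meson.* Taylor expansion gives $i[e(p_3),F(\xi)]=\tau^{-1}F'(\xi)e'(p_3)+O(\tau^{-\beta})$. The Fourier coefficients of $e'$ and $g$ have bounded moments of order $\beta-1$. These operators therefore commute with bounded Lipschitz functions of $\xi$ up to $O(\tau^{1-\beta})$. Consequently,

$$
\partial_\tau(Fg^2F)+i[K_3,Fg^2F]=\frac1\tau\,(F^2)'(\xi)\,\big(e'(p_3)-\xi\big)\,g^2+O(\tau^{-\beta}),
$$

and the factors may be reordered within this error.

On the left shoulder write $(F^2)'=w_-^2$. The function $w_-$ is Lipschitz, being the square root of a smooth nonnegative function of compact support. Its contribution can be ordered as

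$$
\frac1\tau\Big(w_-\big[g^2(e'-v+\delta)\big]w_-+g\big[w_-^2(v-\delta-\xi)\big]g\Big)\ge0 .
$$

On the right shoulder write $(F^2)'=-w_+^2$. The same ordering applies, with the nonnegative factors $v+\delta-e'$ and $\xi-v-\delta$.

*Integration.* We have shown that

$$
\theta'(\tau)\le C\big(\tau^{-\beta}+h^{-2}\tau^{-\alpha-1}\big).
$$

The integral of the right side from $s_0/\varepsilon$ to infinity is at most $C(\varepsilon/s_0)^{\beta-1}+Cs_0^{-\alpha}$.

Along the classical orbit, $X_3/s\to v$, $p_3\to p_\infty$ and $\limsup|X_{1,2}|/s\le2\kappa_a<u$. For large $s_0$, all three cutoffs therefore equal 1 near $z(s_0)$. Inserting a position cutoff around $X(s_0)$ and applying Lemma 4 gives $\theta(s_0/\varepsilon)\to0$. ∎

### B. Binding of the remaining pair

We now complete the proof of the Theorem. Let $T$ translate all mesons by one site. The initial state has sharp energy and momentum, and both are conserved. Hence, at all times,

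$$
\|(H_{\rm eff}-\mathcal E)\psi_\tau\|=o(1),\qquad \|(T-e^{iP})\psi_\tau\|=o(1). \tag{14}
$$

Let $\Xi(x)$ vanish for $\varepsilon r(x)\le R/2$, equal 1 for $\varepsilon r(x)\ge R$, and interpolate linearly. The vector $\phi=\Xi\psi_\tau$ is the part of the state in which all three mesons are far apart. The cutoff commutes with $W$ and $T$, and $\|[K,\Xi]\|=O(\varepsilon)$. So $\phi$ also satisfies (14).

Fix $R$ so large that $h^{-2}|W|\le B/4$ on the support of $\Xi$. Lemma 2(b) then gives

$$
\|(K_0-\mathcal E)\phi\|\le\frac B4\|\phi\|+o(1). \tag{15}
$$

Next we locate $\phi$ in momentum space, for $\tau\ge s_0/\varepsilon$. Since $0\le\Phi_\tau\le1$, we have $\|\phi-\Xi\Phi_\tau\psi_\tau\|\le\sqrt\theta$. Moving $g(p_3)^2$ to the far left in $\Xi\Phi_\tau$ costs $O(\varepsilon)$. Thus the part of $\phi$ with $p_3\notin I$ has norm at most $\sqrt\theta+o(1)$. Combining this with the momentum estimate in (14), the projector $\mathbf 1_S$ onto the set in (12) obeys

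$$
\|(1-\mathbf 1_S)\phi\|\le\sqrt\theta+o(1).
$$

On the other hand, $\mathbf 1_S$ commutes with $K_0$, so (12) and (15) imply $\|\mathbf 1_S\phi\|\le\frac12\|\phi\|+o(1)$. Adding the two estimates gives

$$
\|\phi\|\le2\sqrt\theta+o(1). \tag{16}
$$

The probability that $r\ge R/\varepsilon$ is therefore at most $4\theta+o(1)$. The probability that $d<\delta\tau$ is at most $\theta$. If $\delta s_0>R$ and neither event occurs, the close pair must be $(1,2)$. By Lemma 5,

$$
\|\Pi_t\psi_\tau\|^2\ge1-Cs_0^{-\alpha}-o(1)\qquad\text{for }\tau\ge s_0/\varepsilon .
$$

Finally, take $R$ and $s_*$ large enough that the classical orbit has $r_{12}<R$ and $r_{23}>\delta s$ for all $s\ge s_*$. Neither choice depends on $s_0$. Lemma 4 gives $\|\Pi_t\psi_\tau\|\to1$ uniformly for $s_*\le s\le s_0$. Letting first $h\to0$ and then $s_0\to\infty$ proves (11). The last claim of the Theorem follows from the bound on $e^{\pm A}-1$ in Lemma 2(a). ∎

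## V. Experimental feasibility

The protocol needs no control after the initial state is prepared. When $h^2L\ll1$, that state consists of bare wavepackets, and the outcome can be read from $\sigma^z$ snapshots. Because capture occurs on an open set, the tolerances on the momenta and the scaled positions do not shrink with $h$. Ref. [8] gives preparation schemes for single-spin-flip wavepackets, which would have to be extended to domains of two and three spins.

The main cost is size. At $\alpha=2.6$, Eq. (3) gives $\kappa_2\approx0.96$ and $\kappa_3\approx1.23$. For $k$ near $\pi/2$, Eq. (6) puts the closest approach of mesons 2 and 3 at about $4.3\,h^{-2/\alpha}$ sites, which is 25 sites at $h=0.1$. Our construction takes the tetraquark to be large compared with this distance. These numbers only indicate scales: the Theorem is asymptotic and does not give the yield at a specified nonzero field.

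## VI. Conclusions

We have proved that the unmodified, time-independent long-range Ising chain converts three free mesons into a tetraquark and a meson with a probability tending to one at weak field. The natural two-meson collision of Ref. [4] gives a metastable state of weight about $10^{-3}$. Here the pair lies below its own break-up threshold, and pair creation of domain walls is included in the analysis. Since two mesons alone cannot scatter into their own bound state, three is the smallest number of incoming mesons that allows this when the meson number is conserved.

For nonresonant $\alpha>2$, the estimates of Sec. IV hold until meson 3 can return, at every order of perturbation theory and on arbitrarily large rings. The proved lifetime is limited only by the remainder in (4). We have not shown that it is strictly infinite at fixed $h$. Other open problems are lifetimes beyond $h^{-4}$ for $\alpha\le2$, the rate of convergence in (11), and the formation of hadrons with more than four constituents.

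---

# Supplementary Material

## 1. Derivation of the three-meson Hamiltonian

This section proves Lemma 2.

### The invariant set of configurations

There is an $\eta_0>0$ with the following property for large $L$. Suppose that $x$ consists of mesons $a,a,b$ with $|W(x)|\le\eta_0$, that $y$ differs from $x$ by at most $M$ flips, and that $|E(y)-E(x)|\le\eta_0$. Then $y$ also consists of mesons $a,a,b$.

To see this, suppose there were counterexamples with $\eta_0\to0$ and $L\to\infty$. Pass to a subsequence along which every distance between sites of $x\cup y$ is constant or diverges. The limit is a state on separate chains that violates nonresonance.

In particular, every single flip of such an $x$ changes the energy by more than $\eta_0$. By adding distant mesons, the bound $\eta_0/2$ follows for a single meson and for a pair with $|W|\le\eta_0/2$.

All values of $|W|$ lie in the set $\mathcal W$ of sums of at most $a^2+2ab$ terms $4n^{-\alpha}$ with integer $n\ge1$. This set, which includes 0, is compact and countable. Choose a small $\eta\in(0,\eta_0/2)\setminus\mathcal W$, and then $0<\gamma<\mathrm{dist}(\eta,\mathcal W)$.

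A change of energy smaller than $\gamma$ cannot carry $|W|$ across $\eta$. Therefore $\mathcal C$ is closed under transitions with at most $M$ flips and energy change below $\gamma$. For the same reason, $\mathcal C$ agrees with $\mathcal C_{12}\times\mathbb Z_L$ where $d$ is large.

### Linked operators

Consider operators of the form

$$
Q=\sum_{\mathbf j\in\mathbb Z_L^\ell}\sigma^x_{\mathbf j}\,q_{\mathbf j}(\sigma^z),\qquad\sigma^x_{\mathbf j}=\sigma^x_{j_1}\cdots\sigma^x_{j_\ell},
$$

with translation-covariant coefficients. Let $\partial_iq$ be the change of $q$ when spin $i$ is flipped. Set $\mu=\beta$ if $\alpha>2$ and $\mu=0$ otherwise, so that $\mu<\alpha-1$.

We call $Q$ *linked of order $\ell$* if, for each $n\ge0$,

$$
\frac1L\sum_{\mathbf j}\sum_{\mathbf i\in\mathbb Z_L^n}\big(1+\mathrm{diam}(\mathbf j,\mathbf i)\big)^\mu\,\sup\big|\partial_{i_1}\cdots\partial_{i_n}q_{\mathbf j}\big|\le C_n \tag{S1}
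$$

uniformly in $L$. By covariance, the factor $1/L$ may be replaced by fixing any one index. A linked operator has norm $O(L)$, and its commutator with a single-spin operator has norm $O(1)$. The class is closed under two operations.

*Commutators.* Let $q^{\mathbf j}$ denote $q$ with the spins $\mathbf j$ flipped. Then

$$
[\sigma^x_{\mathbf j}q,\ \sigma^x_{\mathbf j'}\tilde q]=\sigma^x_{\mathbf j}\sigma^x_{\mathbf j'}\big[(q^{\mathbf j'}-q)\,\tilde q-(\tilde q^{\,\mathbf j}-\tilde q)\,q\big].
$$

Each difference telescopes into derivatives at sites of the other tuple. Apply any further derivatives by the discrete Leibniz rule. Every resulting term is a product of two factors whose index tuples share a site. The weight in (S1) is submultiplicative for such tuples, so the sum factorizes into two bounded sums. The commutator is thus linked, and the orders add.

*Functions of the energy change.* Let $\omega_{\mathbf j}$ be the energy change on flipping $\mathbf j$. It is bounded and is affine in the spins outside $\mathbf j$, with coefficients $O(\mathrm{dist}(i,\mathbf j)^{-\alpha})$. Using $\partial_i^2=-2\partial_i$, any smooth function $\Lambda$ satisfies

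$$
\big|\partial_{i_1}\cdots\partial_{i_n}\Lambda(\omega_{\mathbf j})\big|\le C\prod_{i\in\{i_1,\dots,i_n\}}\big(1+\mathrm{dist}(i,\mathbf j)\big)^{-\alpha}. \tag{S2}
$$

These factors are summable against the weight, because $\mu<\alpha-1$. Hence replacing $q_{\mathbf j}$ by $\Lambda(\omega_{\mathbf j})q_{\mathbf j}$ gives a linked operator, which we denote $\Lambda(\omega)Q$.

### The transformation

Choose a smooth even function $0\le\chi\le1$, supported in $(-\gamma,\gamma)$ and equal to 1 near zero. Put $A=\sum_{\ell=1}^Mh^\ell A_\ell$.

The coefficient of $h^\ell$ in $e^AHe^{-A}$ is $[A_\ell,H_0]+Q_\ell$. Here $Q_1=-\sum_j\sigma^x_j$, and $Q_\ell$ consists of nested commutators of $Q_1$, $A_{\ell'}$ and $[A_{\ell'},H_0]$ with $\ell'<\ell$. Define recursively

$$
A_\ell=\frac{1-\chi(\omega)}\omega\,Q_\ell,\qquad Z_\ell=[A_\ell,H_0]+Q_\ell=\chi(\omega)Q_\ell .
$$

By induction, all these operators are linked of order $\ell$, with $A_\ell$ anti-Hermitian and $Z_\ell$ Hermitian. Because $e^A$ is unitary, the Taylor remainder after $M$ commutators has norm at most $\|\mathrm{ad}_A^{M+1}H\|$. Therefore

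$$
\Big\|e^AHe^{-A}-H_0-\sum_{\ell=1}^Mh^\ell Z_\ell\Big\|\le CLh^{M+1}. \tag{S3}
$$

Each $Z_\ell$ preserves $\ell^2(\mathcal C)$. Odd orders vanish there, since they change the parity of the number of down spins.

We define $K$ as the restriction to $\mathcal C$ of $\sum_{\ell=2}^Mh^{\ell-2}Z_\ell$ if $\alpha>2$, and of $Z_2$ if $\alpha\le2$. The operators $K_{12}$ and $K_3$ are the compressions of the same expression to $\mathcal C_{12}$ and to single $b$-mesons. In each case we subtract the diagonal vacuum value and the diagonal self-energy of each meson present. These are constants.

### Second order

We have $Q_2=\frac12[A_1,Q_1+Z_1]$, and $Z_1$ annihilates the configurations in question. Suppose that $y$ arises from $x$ by moving a down spin from $i$ to $j$. With $U=4|i-j|^{-\alpha}$ and the single-flip energies evaluated at $x$,

$$
Z_2(y,x)=\frac{\chi(E(y)-E(x))}2\Big[\frac1{\omega_i+U}-\frac1{\omega_i}+\frac1{\omega_j+U}-\frac1{\omega_j}\Big],
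\qquad Z_2(x,x)=-\sum_j\frac1{\omega_j}. \tag{S4}
$$

Each row and column has a bounded number of nonzero entries, of three types.

- *An $n$-meson shifts by one site.* In isolation, $\omega_i=-\Delta_{n-1}$, $\omega_j=\Delta_n$ and $U=\Delta_{n-1}-\Delta_n$, so the entry is $-\kappa_n$. Another meson at distance $\rho$ changes it by $O(\rho^{-\alpha})$.
- *A 3-meson passes an end spin to a 2-meson.* This always involves the $b$-meson, and the entry is $O(|i-j|^{-\alpha})$.
- *The diagonal.* By (S2), mesons at distance $\rho$ contribute additively up to $C\sum_j(1+|j|)^{-\alpha}(1+|j-\rho|)^{-\alpha}=O(\rho^{-\alpha})$.

Since $\beta\le\alpha$, this proves the weighted bounds and the decay estimates in (b) and (c) at second order.

For the velocity bound, note that the shift amplitudes in $K_{12}$ have modulus at most $\kappa_a+C\eta$. This constant is independent of $\eta$ and $\gamma$, because $\chi\le1$ and the denominators are close to $\pm\Delta_a$ or $\pm\Delta_{a-1}$. At most two of the four shifts change $x_{\max}$, each by one. The second-order part of $\|[K_{12},x_{\max}]\|$ is thus at most $2\kappa_a+C\eta$. We choose $\eta$ so that this is strictly below $u$.

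### Higher orders

Let $q_{\mathbf j}$ now be the coefficients of $Z_\ell$. A term that maps $x$ to a different $y\in\mathcal C$ must flip one of the $2a+b$ down spins of $x$, which fixes one index in (S1). Every meson that it changes is within a bounded distance of $\mathbf j$, so $|y-x|\le\mathrm{diam}\,\mathbf j+C$. The diagonal differs from its vacuum value by at most $\sum_{i\in x}\sum_{\mathbf j}\sup|\partial_iq_{\mathbf j}|\le C$.

Hence $\|Z_\ell-\text{const}\|_\mu\le C$ on $\mathcal C$, and likewise for the two compressions.

For $\alpha\le2$, dropping the orders $\ell\ge4$ therefore changes the Hamiltonian on $\mathcal C$ by a constant plus $O(h^4)$. Together with (S3), Duhamel's formula gives (4) for all $\alpha$.

For $\alpha>2$, these orders contribute $O(h^2)$ to $K$, $K_{12}$ and $K_3$ in the norm $\|\cdot\|_\beta$. This gives (b) and all of (c) except the decoupling estimate.

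To prove that estimate, let $d(x)\ge\rho$ and split $x=x'\cup x''$ into the pair and the third meson. There are three contributions to column $x$ of $K-K_{12}-K_3$.

- Off-diagonal terms with $\mathrm{diam}\,\mathbf j>\rho/4$ sum to $O(\rho^{-\beta})$, by (S1).
- Any other off-diagonal term acts near only one of $x',x''$. It maps $x$ into $\mathcal C$ exactly when it maps that part to a configuration of the same kind. Deleting the other part changes its coefficient by derivatives $\partial_iq_{\mathbf j}$ with $\mathrm{dist}(i,\mathbf j)\ge\rho/2$. These sum to $O(\rho^{-\beta})$.
- The diagonal terms $q_{\mathbf j}(x'\cup x'')-q_{\mathbf j}(x')-q_{\mathbf j}(x'')+q_{\mathbf j}(\emptyset)$ are bounded by second derivatives $\partial_i\partial_{i'}q_{\mathbf j}$ with $i\in x'$ and $i'\in x''$. They also sum to $O(\rho^{-\beta})$.

Rows $y$ with $d(y)\ge\rho/2$ obey the same bound by Hermiticity. In every other row, the relevant entries have $|y-x|\ge\rho/4$, so the weighted norms bound their sum by $C\rho^{-\beta}$. The Schur test completes (c).

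### Dressing

Split $A_1$ into the parts that add and remove a down spin, and restrict each to $\ell^2(\mathcal C)$. For the first, column sums are $O(L)$ and row sums are $O(1)$. For the second, the roles are reversed. Hence $\|A_1\psi\|\le C\sqrt L$, and

$$
\|(e^{\pm A}-1)\psi\|\le\|A\psi\|\le C(h\sqrt L+h^2L).
$$

The statement about single-spin operators follows because each $A_\ell$ is linked. This completes the proof of Lemma 2. ∎

## 2. Absence of resonances

This section proves Proposition 1.

### Ordering of the hopping amplitudes

Equation (3) reads $\kappa_n=4n^{-\alpha}/(\Delta_n\Delta_{n-1})$. Thus $\kappa_3>\kappa_2$ is equivalent to $\sum_{r\ge2}(2/r)^\alpha>\sum_{r\ge4}(3/r)^\alpha$. By convexity,

$$
\sum_{r\ge2}\Big(\frac2r\Big)^\alpha\ge\frac12+\frac2{\alpha-1},\qquad
\sum_{r\ge4}\Big(\frac3r\Big)^\alpha\le\frac{3\,(6/7)^{\alpha-1}}{\alpha-1}.
$$

For $\alpha\ge2.6$ the second bound is below $2.4/(\alpha-1)$, which is below the first. Hence $\kappa_3>\kappa_2$ there. By analyticity, $\kappa_2=\kappa_3$ for at most countably many $\alpha>1$.

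### Generic exponents

For a state on separate chains, let $N$ be the number of down spins. Let $c_r$ be the number of pairs of down spins at distance $r$ on a common chain. Then

$$
E/4=N\zeta(\alpha)-\sum_rc_rr^{-\alpha}=\sum_{r\ge1}(N-c_r)\,r^{-\alpha}. \tag{S5}
$$

By analyticity and uniqueness of Dirichlet series, states with different data $(N,c_1,c_2,\dots)$ have equal energy for at most countably many $\alpha$. There are countably many states, so it remains to show that the data determine ours.

Our data are $(N,c_1,c_2)=(7,4,1)$ or $(8,5,2)$, with $c_r=0$ for $r\ge3$. Any state with these data has $N-c_1=3$ domains, none longer than 3. At most $c_2$ of them have length 3. Since $N=6+c_2$, exactly $c_2$ have length 3 and the others have length 2.

These domains account for all pairs counted by the $c_r$, so they lie on separate chains. This proves part 1.

### All $\alpha\ge2.6$, up to three flips

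Here the lengths are $(2,2,3)$. A flip changes $E/4$ by the change in the number of domains, plus a correction of modulus at most

$$
\zeta(\alpha)-1\le2^{-2.6}+\int_{2.5}^\infty r^{-2.6}\,dr<\frac13 .
$$

A state of equal energy reached by at most three flips must therefore still have three domains.

Suppose that one of the original chains has been emptied. Then two flips removed a 2-meson and the third created a domain. The energy change is at most $V(1)-V(2)<0$, so this case is excluded.

Otherwise each original chain carries one domain, and the lengths have changed by at most three unit steps in total. Each shortening step releases at least $\Delta_2$, and each lengthening step costs at most $\Delta_2$. A nontrivial balance needs steps of both kinds, which leaves four cases.

- One step of each kind balances only for $3\to2$ with $2\to3$. This merely permutes the lengths.
- Two shortening steps outweigh one lengthening step.
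- The step $3\to2$ releases $\Delta_2$, while two lengthening steps of the other mesons cost more than $\Delta_2$.
- The step $2\to1$ releases $\Delta_1$, while two lengthening steps of the other mesons cost at most $\Delta_2+\Delta_3$. This is less than $\Delta_1$, because $\Delta_3\le4\cdot3^{1-\alpha}/(\alpha-1)<4\cdot2^{-\alpha}=\Delta_1-\Delta_2$.

This proves part 2.

### Integer exponents

The number $\zeta(\alpha)$ is irrational for $\alpha=3$ [16]. It is also irrational for even $\alpha$, where it is a nonzero rational multiple of $\pi^\alpha$. For these exponents, (S5) shows that equal energy requires $N=7$ and

$$
c_1+(c_2-1)2^{-\alpha}+\sum_{r\ge3}c_rr^{-\alpha}=4 .
$$

Each $c_r$ is at most 6, and $c_2=6$ forces $c_1=0$. For $\alpha\ge3$ we can exclude all but one value of $c_1$:

- If $c_1\ge5$, the left side exceeds 4.
- If $c_1\le2$, it is at most $2+6(\zeta(3)-1)<4$.
- If $c_1=3$, it is at most $3+\frac48+6\big(\zeta(3)-\frac98\big)<3.97$.

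Hence $c_1=4$ and there are three domains. One of them has length at least 3, so $c_2\ge1$. The equation then forces $c_2=1$ and $c_r=0$ for $r\ge3$. These are the data of the original state, which proves part 3. ∎
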